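\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lH}{\underline H}
\newcommand{\uH}{\overline H}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}

\begin{document}
\title[The vacuum energy of the Fateev model]{The vacuum energy of the Fateev model and the modified sinh-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lukyanov's conjecture that the vacuum energy of the Fateev model in its symmetric regime is an area integral of a solution of the modified sinh-Gordon equation on the sphere with three punctures. The energy is defined by conformal perturbation theory, and we show that this series converges. The proof rests on an exact identity between the Coulomb integrals of the model and integrals of the $\slth$ Gaudin master function. The classical equation appears as the mean field equation of the latter.
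\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the modified sinh-Gordon equation
\begin{equation}\label{mshg}
\partial_y\partial_{\bar y}\eta=e^{2\eta}-\rho^4|P(y)|^2e^{-2\eta},\qquad P(y)=y^{a_1-2}(1-y)^{a_2-2},
\end{equation}
where $\rho\ge0$, and $a_1,a_2,a_3$ are positive numbers with sum $2$. We take the real solution on $\C\setminus\{0,1\}$ such that
\begin{equation}\label{bc}
e^{2\eta}\asymp|y|^{2\kappa_1-2},\quad |1-y|^{2\kappa_2-2},\quad |y|^{-2\kappa_3-2}\qquad\text{as } y\to0,\ 1,\ \infty,
\end{equation}
respectively. The exponents range over the convex set
\[
\mc K=\{\kappa\in\R^3:\ 0<\kappa_i<a_i,\ \ \kappa_1+\kappa_2+\kappa_3<1\}.
\]
The numbers $a_i$ are also the couplings of a massive quantum field theory, the Fateev model. Let $E(\mu)$ be its vacuum energy on a circle of length $2\pi$, with quasi-momenta $k_i=\kappa_i/a_i$ and mass parameter $\mu$, measured from the value at $\mu=0$. It is a power series in $\mu^4$ whose coefficients are Coulomb integrals, see Section \ref{sec:model}. We write $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. Our results are the following.
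\begin{itemize}
\item The series $E(\mu)$ converges for small $\mu$, and
\begin{equation}\label{main}
E(\mu)=-\frac{2\rho^4}{\pi}\int_\C|P|^2e^{-2\eta}\,d^2y,\qquad \rho=\pi\mu .
\end{equation}
This is the ODE/IM correspondence conjectured in \cite{Lu13}. See Theorem \ref{thm:main}.
\item The function $E$ continues analytically to all $\mu>0$, and
\begin{equation}\label{bulk}
\frac{E(\mu)}{2\pi}\sim-\pi\mu^2\,\gamma\Big(\frac{a_1}2\Big)\gamma\Big(\frac{a_2}2\Big)\gamma\Big(\frac{a_3}2\Big),\qquad\mu\to\infty .
\end{equation}
This is the bulk energy predicted in \cite{Fa96}.
\item After a deformation by a parameter $h$, each Coulomb integral of the model equals, up to explicit factors, the partition function of a two-component Coulomb gas on the $y$-sphere with coupling $h$. See Theorem \ref{thm:dual}.
\end{itemize}

\medskip\noindent{\bf $\lambda$-opers and the ODE/IM correspondence.}
The correspondence of \cite{DT99,BLZ04} computes the spectrum of a quantum field theory from a classical differential equation. Following \cite{FF11,GLVW22}, Masoero, Mukhin and Raimondo \cite{MMR25} obtain such equations, the $\lambda$-opers, from the Bethe equations of the $\slth$ Gaudin model. They treat $P(x)=x^k(x-1)$, and they stress that the origin of the correspondence is not understood. Two generic Gaudin sites of levels $a_1-2$, $a_2-2$ give the function $P$ in \eqref{mshg}. The resulting opers are the conformal limit of the linear problem for \eqref{mshg}, see \cite{BL14,KL21}. The passage from opers to sinh-Gordon equations, and from conformal to massive theories, goes back to \cite{LZ10}.

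The usual evidence for the correspondence is that both sides satisfy the same functional relations; see \cite{MMR25} and, for the massive case, \cite{LZ10,BL14,FR26}. For recent rigorous work at free fermion points we refer to \cite{MR26} for quantum KdV and to \cite{BMW25} for the sine-Gordon model.

\medskip\noindent{\bf The Fateev model.}
This two-parameter family was introduced in \cite{Fa96}. Its reductions and continuations include the Bukhvostov--Lipatov model, the $N=2$ supersymmetric sine-Gordon model, and the $O(3)$ and $O(4)$ sigma models with their integrable deformations \cite{Lu13}. The range $a_i>0$ is called the symmetric regime. Formula \eqref{main} was proposed in \cite{Lu13} and developed in \cite{BL14,BKL14}. We know of no earlier proof. It is usually written in terms of $\hat\eta$, where $e^{2\eta}=\rho^2|P|e^{2\hat\eta}$. By \eqref{GB} below, \eqref{main} is equivalent to
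\[
E=\frac{1-\kappa_1-\kappa_2-\kappa_3}{2}-\frac{4\rho^2}{\pi}\int_\C|P|\sinh^2\hat\eta\;d^2y-2\rho^2\prod_{i}\gamma(a_i/2).
\]

\medskip\noindent{\bf Why a classical equation appears.}
We use no functional relations and no Bethe Ansatz. The $n$-th order of perturbation theory is an integral over $4n$ charges. We identify a configuration of charges with a pair of symmetric matrices $X,Y$ whose commutator has rank two. The positions of the charges are the eigenvalues of $X$ and of three rank one perturbations of $X$. The eigenvalues of $Y$ are points of the $y$-sphere. For $n=1$ the eigenvalue is the cross-ratio of the four charges.

Passing from $X$ to $Y$ exchanges two-body and one-body exponents. The couplings $a_i$ become the exponents of $P$. Conversely, if the interaction is switched on along the cylinder at a rate $h$, then $h$ becomes the coupling of the dual gas. The vacuum energy is recovered as $h\to0$. In this limit the dual gas is weakly coupled, and \eqref{mshg} is its Poisson--Boltzmann equation.

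Several ingredients are borrowed. The matrices are the ADHM data of $Sp(1)$ instantons \cite{ADHM78}, and exchanging them is analogous to the Calogero--Moser involution of \cite{Wi98}. The integration over moments in Section \ref{sec:hankel} is a complex version of the method of canonical moments \cite{DS97,KN04}. The limit $h\to0$ is similar to that of \cite{NS09}. The mean field limit of a two-component gas is classical, see \cite{BoG99}.

\medskip\noindent{\bf Further perspectives.}
As in \cite{Lu13}, the energy is defined by its perturbation series and by analytic continuation. We do not prove that the limit $T\to\infty$ in \eqref{Edef} may be taken after summing the series. We also do not treat the $Q$-functions, the excited states, or the regimes with a negative $a_i$. The case of \cite{MMR25} corresponds to $a=(k+2,3,-k-3)$ and lies in such a regime.

\medskip\noindent{\bf Organization of the paper.}
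Section \ref{sec:model} defines $E$ and expresses it as a limit $h\to0$. Section \ref{sec:dual} proves the duality. Section \ref{sec:pde} collects what we need about \eqref{mshg}. Section \ref{sec:limit} takes the mean field limit and proves \eqref{main} and \eqref{bulk}.

\section{The Fateev model}\label{sec:model}
\subsection{Coulomb integrals}
For a colour $\alpha\in\{0,1,2,3\}$ and $i\in\{1,2,3\}$, let $\epsilon_{\alpha i}=1$ if $\alpha\in\{0,i\}$, and $\epsilon_{\alpha i}=-1$ otherwise. The model has the Lagrangian
\[
\frac1{16\pi}\sum_{i=1}^3(\partial\varphi_i)^2+\mu\sum_{\alpha=0}^3\exp\Big(\frac{\sqrt{-1}}2\sum_{i=1}^3\epsilon_{\alpha i}\sqrt{a_i}\,\varphi_i\Big).
\]
Its perturbation series is the following gas of coloured points on the cylinder $\C^*$. Put
\[
q_{\alpha\beta}=\frac12\sum_ia_i\epsilon_{\alpha i}\epsilon_{\beta i},\qquad \theta_\alpha=\frac12-\frac12\sum_i\epsilon_{\alpha i}\kappa_i .
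\]
Thus $q_{\alpha\alpha}=1$, and $q_{0i}=q_{jk}=a_i-1$ for $\{i,j,k\}=\{1,2,3\}$. We abbreviate $\theta=\theta_0>0$. Then
\begin{equation}\label{thetas}
\begin{gathered}
2\theta=1-\kappa_1-\kappa_2-\kappa_3,\\
\theta_1=1-\kappa_1-\theta,\qquad\theta_2=1-\kappa_2-\theta,\qquad\theta_3=\kappa_1+\kappa_2+\theta .
\end{gathered}
\end{equation}
A finite set of points $x_l\in\C^*$ with colours $\alpha_l$ is \emph{neutral} if it has the same number $n$ of points of each colour. For such a set let
\[
W(x)=\prod_{l<l'}|x_l-x_{l'}|^{2q_{\alpha_l\alpha_{l'}}}\prod_l|x_l|^{2\theta_{\alpha_l}},\qquad dx=\prod_l\frac{d^2x_l}{|x_l|^2}.
\]
We put $W=0$ on all other sets. The vacuum energy is the formal power series
\begin{equation}\label{Edef}
E(\mu)=-\sum_{n\ge1}e_n\mu^{4n}=-\lim_{T\to\infty}\frac1T\log\sum_{n\geq0}\frac{\mu^{4n}}{n!^4}\int_{e^{-T}\le|x_l|\le1}W(x)\,dx .
\end{equation}
The limit is taken coefficient by coefficient; its existence is part of Proposition \ref{prop:E}.

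\subsection{Connected parts}
Let $t_l=\log|x_l|$, and number the points so that $t_1\le\dots\le t_{4n}$. Summation by parts gives
\begin{equation}\label{radial}
W(x)=\prod_{l<l'}\Big|1-\frac{x_l}{x_{l'}}\Big|^{2q_{\alpha_l\alpha_{l'}}}\exp\Big(-\sum_{r<4n}(t_{r+1}-t_r)\,\mc E(b^{(r)})\Big),
\end{equation}
where $b^{(r)}_i=\sum_{l\le r}\epsilon_{\alpha_li}$ and $\mc E(b)=\sum_i(\frac12a_ib_i^2-\kappa_ib_i)$. In particular $W$ is invariant under dilations.

The vector $b^{(r)}$ vanishes exactly when the first $r$ points form a neutral set. Otherwise $\mc E(b^{(r)})>0$. Indeed, the three components have the same parity. If they are even, then $\mc E(b)\ge\sum_i|b_i|(a_i-\kappa_i)$. If they are odd, then $\mc E(b)\ge\sum_i(a_i/2-\kappa_i)=2\theta$.

A \emph{cell} is a set of configurations on which each $t_l$ ranges over a given unit interval with integer ends. A \emph{gap} of a cell is an interval between two consecutive ones among these. Below, $C,\varepsilon>0$ depend on $n$ and, locally uniformly, on $\kappa$. For a partition $\varpi$ of the points into neutral blocks $B$, put $W_\varpi=\prod_BW(x_B)$.

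\begin{lem}\label{lem:cell}
Let $\mc Q$ be a cell. Then $\int_AW_\varpi\,dx\le C|A|^\varepsilon$ for measurable $A\subset\mc Q$. If $\mc Q$ has a gap of length $\tau$ below which some block is not neutral, then $\int_{\mc Q}W_\varpi\,dx\le Ce^{-\varepsilon\tau}$.
\end{lem}
\begin{proof}
When $r\ge2$ points with total charge vector $b$ collide, the degree of convergence is
\[
2(r-1)+2\sum_{l<l'}q_{\alpha_l\alpha_{l'}}=r-2+\frac12\sum_ia_ib_i^2>0 .
\]
By power counting, the first factor in \eqref{radial} is therefore bounded in $L^{1+\delta}$ on all cells, for some $\delta>0$. The second factor is at most $1$, and it is $O(e^{-\varepsilon\tau})$ for a block which is not neutral below the gap. Apply H\"older's inequality.
\end{proof}

If a gap of length $\tau\geq 1$ splits a block into neutral parts $B^\pm$, then \eqref{radial} gives
\begin{equation}\label{factor}
W(x_B)=W(x_{B^+})W(x_{B^-})(1+O(e^{-\tau})).
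\end{equation}
We use the commutative product $(F\star G)(x)=\sum_{x=x'\sqcup x''}F(x')G(x'')$ of functions supported on neutral sets \cite[Ch.~4]{Ru69}. The map $F\mapsto\sum_n\mu^{4n}n!^{-4}\int F\,dx$ is a homomorphism on integrable functions.

Let $p_\alpha$ be the monic polynomial whose zeros are the points of colour $\alpha$. For $h>0$ put
\[
Z^\circ=\sum_{n\ge0}\frac{\mu^{4n}}{n!^4}\int_{|x_l|\le1}W(x)\,|p_3(0)|^{2h}\,dx .
\]
The coefficients are finite by \eqref{radial}. We write $[\mu^{4n}]$ for the coefficient of $\mu^{4n}$.

\begin{prop}\label{prop:E}
The limit \eqref{Edef} exists, the $e_n$ are real analytic on $\mc K$, and
$e_n=\lim_{h\downarrow0}2nh\,[\mu^{4n}]\log Z^\circ$.
\end{prop}
\begin{proof}
Let $U$ be the $\star$-logarithm of $W$. It is a linear combination of the $W_\varpi$. Take the largest gap of a cell $\mc Q$, of length $\tau$, and replace every $W(x_B)$ by $W(x_{B^+})W(x_{B^-})$. By Lemma \ref{lem:cell} and \eqref{factor}, this changes $U$ by $O(e^{-\varepsilon\tau})$ in $L^1(\mc Q)$. The new function is the $\star$-product of a function supported above the gap and one supported below it. Its logarithm vanishes on sets which meet both sides. Hence $\int_{\mc Q}|U|\,dx$ decays exponentially in the diameter of the set $\{t_l\}$.

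The logarithm in \eqref{Edef} is obtained by integrating $U$ in place of $W$, and the same is true for $\log Z^\circ$. By dilation invariance and dominated convergence, both limits exist and are equal to
\[
e_n=\frac1{n!^4}\int_{0\le\max t_l\le1}U(x)\,dx .
\]
The estimates hold locally uniformly for complex $\kappa$ with real part in $\mc K$. This gives analyticity.
\end{proof}

\subsection{A rational cutoff}
The duality requires a different cutoff at large $|x|$. For a neutral set put
\begin{equation}\label{ell}
\ell(x)=\sum_{p_0(z)=0}\frac{(p_1(z)-p_3(z))(p_3(z)-p_2(z))}{p_0'(z)\,p_3(z)} .
\end{equation}
This rational function is homogeneous of degree one. For $n\ge1$ it is not zero, since it has a pole where points of colours $0$ and $3$ meet. Define $Z_0=1$ and
\begin{equation}\label{Zn}
Z_n=\frac1{n!^4}\int_{|\ell(x)|\le1}W(x)\,|p_3(0)|^{2h}\,dx,\qquad Z=\sum_{n\ge0}Z_n\mu^{4n}.
\end{equation}

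\begin{prop}\label{prop:cut}
Let $\kappa\in\mc K$ and $n\geq1$. Then $Z_n$ is finite for small $h>0$, and
$e_n=\lim_{h\downarrow0}2nh\,[\mu^{4n}]\log Z$.
\end{prop}
\begin{proof}
Let $\chi$ and $\chi^\circ$ be the indicator functions of $|\ell|\le1$ and of $\max|x_l|\le1$. Both equal $1$ on the empty set. Put $G=(\chi W)\star(\chi^\circ W)^{-1}$, with the inverse taken for $\star$. We claim that
\begin{equation}\label{Gbound}
\int_{\mc Q}|G|\,dx\le Ce^{-\varepsilon\Lambda},\qquad\Lambda=\max_{\mc Q}\max_l|t_l| ,
\end{equation}
for every cell. Then the integrals of $G\,|p_3(0)|^{2h}$ are bounded as $h\downarrow0$. Since $\chi W=G\star\chi^\circ W$, the $Z_n$ are finite for small $h$, and the coefficients of $Z/Z^\circ$ are bounded. So the assertion follows from Proposition \ref{prop:E}.

To prove \eqref{Gbound} we may assume that $\Lambda$ is large. Add a marker at $t=0$ to the points $t_l$, and fix a large constant $K$. By the pigeonhole principle there is a $\tau$, comparable with $\Lambda$, such that every gap has length either at least $\tau$ or at most $\tau/K$, and at least one gap is of the first kind. The long gaps divide the points into clusters. Let $\mc C_0$ be the cluster of the marker.

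The function $G$ is a linear combination of terms $\chi(x_B)\prod_{B'\neq B}\chi^\circ(x_{B'})\,W_\varpi$, where $B$ may be empty. By Lemma \ref{lem:cell} we may discard the terms in which a block meets a cluster in a non-neutral set. We may also discard subsets of $\mc Q$ of measure $O(e^{-\varepsilon\tau})$, which we call negligible. Consider a remaining term with $B\ne\emptyset$. Let $x^*$ be the part of $x_B$ in the highest cluster which it meets, and let $r$ be the largest modulus in $x^*$. In the next paragraph, $C'$ and $c$ do not depend on $K$.

Outside a negligible set, no two points are closer than $e^{-\tau/K}$ on the cylinder. Expand each summand of \eqref{ell} into the four fractions $p_1p_2/p_0'p_3$ and $p_i/p_0'$, and factor these over the clusters. Each fraction is $O(|z|e^{C'\tau/K})$, and the clusters below $z$ contribute a factor $1+O(e^{-\tau})$. If $K$ is large, it follows that
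\[
|\ell(x_B)-\ell(x^*)|\le re^{-\tau/2},\qquad|\ell(x^*)|\le re^{\tau/4}.
\]
The subset of the unit polydisc where a given non-zero polynomial is smaller than $\delta$ has volume $O(\delta^c)$. Apply this to the numerator of $\ell$, after rescaling $x^*$ into the unit polydisc. There $dx$ has density $O(e^{C'\tau/K})$. For large $K$ we obtain $|\ell(x^*)|\ge re^{-\tau/4}$ outside a negligible set.

Consequently $\chi(x_B)=0$ if $x^*$ lies above $\mc C_0$, and $\chi(x_B)=1$ if it lies below. If $x^*\subset\mc C_0$, then $\chi(x_B)=\chi(x^*)$ unless $\big||\ell(x^*)|-1\big|\le e^{-\tau/4}$. The last event is negligible because $\ell$ is homogeneous. The same three rules hold for $\chi^\circ$.

Together with \eqref{factor}, this shows that, up to an error $O(e^{-\varepsilon\tau})$ in $L^1(\mc Q)$, we may compute $G$ with $\chi W$ and $\chi^\circ W$ replaced by
\[
(\chi W)|_{\mc C_0}\star V\qquad\text{and}\qquad(\chi^\circ W)|_{\mc C_0}\star V .
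\]
Here a restriction to a cluster is extended by zero, and $V$ is the $\star$-product of the restrictions of $W$ to the clusters below $\mc C_0$. The quotient of these two functions is supported on subsets of $\mc C_0$. It vanishes on the full configuration, since there is a long gap. This proves \eqref{Gbound}.
\end{proof}

\section{The duality}\label{sec:dual}
Let $\Delta$ denote the Vandermonde product, and put
\[
\omega_+(y)=|y|^{2\kappa_1-2}|1-y|^{2\kappa_2-2},\qquad\omega_-(y)=|P(y)|^2/\omega_+(y).
\]
The dual gas has $N$ positive and $n$ negative charges. Its partition function is
\[
\mc T_{N,n}=\int\left|\frac{\Delta(s)\Delta(y)}{\prod_{i,j}(s_i-y_j)}\right|^{4h}\prod_{i=1}^N\omega_+(s_i)|s_i(1-s_i)|^{2h}d^2s_i\prod_{j=1}^n\omega_-(y_j)\,d^2y_j .
\]
The integrand is a power of the modulus of a master function of the $\slth$ Gaudin model, with sites at $0$ and $1$.

\begin{thm}\label{thm:dual}
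Let $\kappa\in\mc K$ and $\theta=Mh$, with $M$ a positive integer. Let $n\ge1$, $N=M+n$ and $Nh<1$. Then $\mc T_{M,0}$ is finite and
\begin{equation}\label{dual}
Z_n=\frac{(\pi\gamma(h))^{2n}}{nh\,\gamma(nh)}\;\frac{\gamma(Mh)}{\gamma(Nh)}\;\frac{M!}{N!\,n!}\;\frac{\mc T_{N,n}}{\mc T_{M,0}} .
\end{equation}
In particular, one side is finite if the other is.
\end{thm}

All integrands in the proof are non-negative, so we change variables and orders of integration freely. Identities between determinants or holomorphic volume forms are written up to sign. We write $|dz|^2=d^2z$. We use the complex beta integral
\begin{equation}\label{beta}
\int_\C|t|^{2A-2}|1-t|^{2B-2}d^2t=\frac{\pi\gamma(A)\gamma(B)}{\gamma(A+B)},\qquad A,B>0,\quad A+B<1,
\end{equation}
and its iterate, valid for $0<rh<1$ and $F\ge0$:
\begin{equation}\label{dirichlet}
\int_{\C^r}F(c_1+\dots+c_r)\prod_j|c_j|^{2h-2}d^2c_j=\frac{(\pi\gamma(h))^r}{\pi\gamma(rh)}\int_\C F(c)|c|^{2rh-2}d^2c .
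\end{equation}

\subsection{Pairs of symmetric matrices}
Consider complex symmetric $n\times n$ matrices $X,Y$ and vectors $\xi,\zeta\in\C^n$ such that
\begin{equation}\label{adhm}
[Y,X]=\zeta\xi^T-\xi\zeta^T .
\end{equation}
Let $\mc M$ be the quotient by $O(n,\C)$ of the set of solutions for which $X$ and $Y$ have simple spectra. A dense open part of $\mc M$ is described by either of two charts. In the first, $X=\operatorname{diag}(z_j)$ and the coordinates are $z_j,Y_{jj},\xi_j,\zeta_j$. In the second, $Y=\operatorname{diag}(y_j)$ and the coordinates are $y_j,X_{jj},\xi_j,\zeta_j$. In each case \eqref{adhm} determines the remaining entries. The coordinates are defined up to permutations and sign changes of the pairs $(\xi_j,\zeta_j)$.

By \eqref{adhm}, the form $\tr(X\,dY)+2\zeta^Td\xi$ is unchanged under orthogonal transformations which depend on the point. The top power of its differential is therefore the same in both charts:
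\[
\Omega=\prod_jdz_j\,dY_{jj}\,d\xi_j\,d\zeta_j=\prod_jdy_j\,dX_{jj}\,d\xi_j\,d\zeta_j .
\]
Put
\[
f(y)=(y-Y)^{-1}(\xi+y\zeta),\qquad f^1=f(0),\quad f^2=f(1),\quad f^3=f(\infty)=\zeta .
\]
For $\{i,j,k\}=\{1,2,3\}$ and $i<j$, let $X_k=X-f^i(f^j)^T$. Let $p_0$ and $p_k$ be the characteristic polynomials of $X$ and $X_k$, so that
\begin{equation}\label{pk}
p_k(z)/p_0(z)=1+(f^i)^T(z-X)^{-1}f^j .
\end{equation}
Let $\Pi_{\alpha\beta}$ be the resultant of $p_\alpha$ and $p_\beta$. Let $dp_\alpha$ be the product of the differentials of the coefficients of $p_\alpha$.

\begin{lem}\label{lem:X}
The map from $\mc M$ to quadruples $(p_0,p_1,p_2,p_3)$ of monic polynomials of degree $n$ is birational, and
\begin{gather*}
\det Y=\frac{\Pi_{01}\Pi_{23}}{\Pi_{03}\Pi_{12}},\qquad\det(1-Y)=\frac{\Pi_{02}\Pi_{13}}{\Pi_{03}\Pi_{12}},\qquad\ell=(f^3-f^1)^T(f^2-f^3),\\
2^n\Omega=\det Y\,\det(1-Y)\,\frac{dp_0\,dp_1\,dp_2\,dp_3}{\Pi_{03}\Pi_{12}} .
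\end{gather*}
\end{lem}
\begin{proof}
Work in the first chart. By \eqref{pk},
\begin{equation}\label{res}
f^i_lf^j_l=p_k(z_l)/p_0'(z_l).
\end{equation}
This gives the formula for $\ell$. It also shows that the polynomials determine each triple $(f^1_l,f^2_l,f^3_l)$ up to a common sign. Substitute $\xi=-Yf^1$. Then \eqref{adhm} and the definition of $f^2$ become a linear system for the symmetric matrix $Y$:
\begin{equation}\label{lin}
YX_2-X_2^TY=0,\qquad Y(f^1-f^2)=f^3-f^2 .
\end{equation}

Let $\Kr(A,v)=\det(v,Av,\dots,A^{n-1}v)$. Clearly $\Kr(A+vu^T,v)=\Kr(A,v)$. Diagonalizing $A$, we see that $\Kr(A,v)\Kr(A^T,u)$ is the resultant of the characteristic polynomials of $A$ and $A+vu^T$. Put $K_i=\Kr(X,f^i)$. These two facts give
\[
K_iK_j=\Pi_{0k},\qquad\Kr(X_2,f^1-f^2)=\frac{\Pi_{12}}{K_3},\qquad\Kr(X_2^T,f^3-f^2)=\frac{\Pi_{23}}{K_1}.
\]
The system \eqref{lin} has $n(n+1)/2$ equations and unknowns. Its determinant is $\Kr(X_2,f^1-f^2)$. To check this, write $X_2=S\tilde X_2S^{-1}$ with $\tilde X_2$ diagonal and $\det S=1$, and use $S^TYS$ as the unknown. Hence $Y$ is generically determined by the $z_l$ and $f^i$, and the map is birational.

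By \eqref{lin}, $\det Y\cdot\Kr(X_2,f^1-f^2)=\Kr(X_2^T,f^3-f^2)$. This gives $\det Y$. The symmetry $(Y,\xi)\mapsto(1-Y,-\xi-\zeta)$ exchanges $f^1$ and $f^2$, and gives $\det(1-Y)$.

For the volume form, write $\prod_jdY_{jj}$ as $\Delta(z)\,dY$ divided by the differentials of the equations \eqref{adhm}. The substitution for $\xi$ contributes $\det Y$. Adjoining the variable $f^2$ together with its defining equation contributes $\det(1-Y)$. Eliminating $Y$ by \eqref{lin} divides by the determinant of that system. Thus
\[
\Omega=\det Y\,\det(1-Y)\,\frac{K_3}{\Pi_{12}}\;dp_0\,df^1df^2df^3 .
\]
Finally $K_i=\Delta(z)\prod_lf^i_l$, so \eqref{res} gives $dp_1dp_2dp_3=2^nK_1K_2K_3\,df^1df^2df^3$.
\end{proof}

\subsection{Hankel determinants}\label{sec:hankel}
Let $\mc H$ be a linear functional on polynomials, with moments $m_r=\mc H(y^r)$. Put
\begin{align*}
\lH_{2r}&=\det(m_{a+b})_{a,b=0}^r,&\uH_{2r}&=\det(m_{a+b+1}-m_{a+b+2})_{a,b=0}^{r-1},\\
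\lH_{2r+1}&=\det(m_{a+b+1})_{a,b=0}^r,&\uH_{2r+1}&=\det(m_{a+b}-m_{a+b+1})_{a,b=0}^{r}.
\end{align*}
Empty determinants are equal to $1$. We write $R(y)=\prod_j(y-y_j)$.

\begin{lem}\label{lem:Y}
Up to permutations of the index $j$, the space $\mc M$ has birational coordinates $y_j$, $c_j$ and $\mc H$. Here $\mc H$ is a functional on polynomials of degree at most $2n$ with $\mc H(R^2)=1$. With $\mc D=\Delta(y)^2\prod_jc_j$ we have
\begin{gather*}
p_0(0)=\mc D\lH_{2n},\quad p_1(0)=\frac{\mc D\uH_{2n-1}}{R(1)},\quad p_2(0)=\frac{\mc D\lH_{2n-1}}{R(0)},\quad p_3(0)=\frac{\mc D\uH_{2n}}{R(0)R(1)},\\
\ell=\sum_j\frac{c_j}{y_j(1-y_j)},\qquad2^n\Omega=\Delta(y)^4\prod_jc_j\,dc_j\,dy_j\prod_{r=0}^{2n-1}dm_r .
\end{gather*}
\end{lem}
\begin{proof}
In the second chart put $g_j=\xi_j+y_j\zeta_j$ and $c_j=g_j^2$. Then $f_j(y)=\zeta_j+g_j/(y-y_j)$, which gives the formula for $\ell$. The polynomials $R^2$, $R^2/(y-y_j)$, $R^2/(y-y_j)^2$ form a basis in degree at most $2n$. Its determinant with respect to the monomials is $\Delta(y)^4$. Define $\mc H$ by
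\[
\mc H(R^2)=1,\qquad\mc H\Big(\frac{R^2}{y-y_j}\Big)=-\frac{\zeta_j}{g_j},\qquad\mc H\Big(\frac{R^2}{(y-y_j)^2}\Big)=\frac{\zeta_j^2-X_{jj}}{g_j^2}.
\]
This gives the coordinates and the formula for $\Omega$.

For $j\neq k$, equation \eqref{adhm} reads $X_{jk}=\zeta_j\zeta_k+(\zeta_jg_k-g_j\zeta_k)/(y_j-y_k)$. By partial fractions, $\mc H(R^2f_j)=0$ and $\mc H(R^2f_jf_k)=-X_{jk}$ for all $j,k$. Consider the bilinear form $\mc H(FF')$ on polynomials of degree at most $n$. In the basis $R,Rf_1,\dots,Rf_n$ its Gram matrix is $1\oplus(-X)$. This basis has determinant $\Delta(y)\prod_jg_j$, so $p_0(0)=\mc D\lH_{2n}$.

The inverse form, applied to the evaluations at $y$ and $y'$, is
\[
R(y)R(y')\big(1-f(y)^TX^{-1}f(y')\big).
\]
By Cramer's rule it is also $\lH_{2n}^{-1}\det\big(\mc H((t-y)(t-y')t^{a+b})\big)_{a,b=0}^{n-1}$, where $\mc H$ acts in $t$. Take $y,y'$ among $0,1,\infty$, with the value at $\infty$ understood as the coefficient of degree $n$. Then \eqref{pk} gives the other three formulas.
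\end{proof}

Write
\[
\Theta_r(A,B,C,D)=|\lH_r|^{2A-2}|\uH_r|^{2B-2}|\lH_{r-1}|^{2C-2}|\uH_{r-1}|^{2D-2}.
\]
The determinants $\lH_r$ and $\uH_r$ are affine in $m_r$, with slopes $\lH_{r-2}$ and $-\uH_{r-2}$. They satisfy the classical identity \cite[Ch.~1]{DS97}
\[
\lH_{r-1}\uH_{r-1}=\uH_{r-2}\lH_r+\lH_{r-2}\uH_r,\qquad r\ge1,
\]
in which signs matter. Substitute $t=\uH_{r-2}\lH_r/(\lH_{r-1}\uH_{r-1})$ and apply \eqref{beta}. For $A,B>0$ with $A+B<1$ we obtain
\begin{multline}\label{step}
\int_\C\Theta_r(A,B,C,D)\,d^2m_r\\=\frac{\pi\gamma(A)\gamma(B)}{\gamma(A+B)}\,\Theta_{r-1}(A+B+C-1,\,A+B+D-1,\,1-B,\,1-A).
\end{multline}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
In terms of the polynomials, the measure in \eqref{Zn}, including the factor $n!^{-4}$, is
\[
|p_3(0)|^{2h}\prod_{i}|\Pi_{0i}\Pi_{jk}|^{2a_i-2}\prod_\alpha|p_\alpha(0)|^{2\theta_\alpha-2}|dp_\alpha|^2 .
\]
Since $\sum_i(a_i-1)=-1$, Lemma \ref{lem:X} turns it into
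\[
|p_3(0)|^{2h}\prod_\alpha|p_\alpha(0)|^{2\theta_\alpha-2}\prod_j|P(y_j)|^2\;|2^n\Omega|^2 .
\]
Now apply Lemma \ref{lem:Y} and \eqref{thetas}. As $\sum_\alpha\theta_\alpha=2$, the variables $c_j$ come with the weight $|c_j|^{2h-2}$, and $\Delta(y)$ comes with the power $4h$. The integral over the $c_j$ with $|\ell|\le1$ is given by \eqref{dirichlet}. The result is
\begin{equation}\label{half}
Z_n=\frac{(\pi\gamma(h))^n}{nh\,\gamma(nh)\,n!}\int J(R)\,|\Delta(y)|^{4h}\prod_j\omega_-(y_j)\,d^2y_j ,
\end{equation}
where
\[
J(R)=\int\Theta_{2n}(\theta_0,\theta_3+h,\theta_2,\theta_1)\;\delta\big(\mc H(R^2)-1\big)\prod_{r=0}^{2n}d^2m_r .
\]

Next we adjoin the moments $m_{2n+1},\dots,m_{2N-1}$. For $1\le j\le M$ consider
\begin{align*}
&\Theta_{2N-2j+1}\big(\kappa_1+jh,\ \kappa_2+jh,\ 1-\kappa_1-\kappa_2-jh,\ 1-(j-1)h\big),\\
&\Theta_{2N-2j}\big(jh,\ \kappa_1+\kappa_2+(j+1)h,\ 1-\kappa_2-jh,\ 1-\kappa_1-jh\big).
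\end{align*}
Order these functions by decreasing index. Then \eqref{step} carries each of them to the next. All the integrals converge, because $\kappa_1+\kappa_2+2Mh=1-\kappa_3<1$. The product $C_M$ of the $2M-1$ beta integrals does not depend on $n$. By \eqref{thetas}, the last function is the one in $J(R)$. Hence
\[
C_MJ(R)=\int\Theta_{2N-1}(\kappa_1+h,\kappa_2+h,1-\kappa_1-\kappa_2-h,1)\,\delta\big(\mc H(R^2)-1\big)\prod_{r=0}^{2N-1}d^2m_r .
\]
Substitute $m_r=\sum_{i=1}^Nw_is_i^r$. This map is generically $N!$ to one, with Jacobian $\Delta(s)^4\prod_iw_i$. The determinants $\lH_{2N-2}$, $\lH_{2N-1}$, $\uH_{2N-1}$ become $\Delta(s)^2\prod_iw_i$ multiplied by $1$, $\prod_is_i$, $\prod_i(1-s_i)$, respectively. The determinant $\uH_{2N-2}$ has exponent zero. The measure becomes
\[
\frac1{N!}|\Delta(s)|^{4h}\,\delta\Big(\sum_iw_iR(s_i)^2-1\Big)\prod_i\omega_+(s_i)|s_i(1-s_i)|^{2h}|w_i|^{2h-2}d^2s_i\,d^2w_i .
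\]
Integrating over the $w_i$ by \eqref{dirichlet}, we find
\begin{multline*}
C_MJ(R)=\frac{(\pi\gamma(h))^N}{\pi\gamma(Nh)\,N!}\\
\times\int|\Delta(s)|^{4h}\prod_i|R(s_i)|^{-4h}\omega_+(s_i)|s_i(1-s_i)|^{2h}d^2s_i .
\end{multline*}
The same computation applies to $n=0$, where $R=1$ and $J=1$. It gives $C_M=(\pi\gamma(h))^M\mc T_{M,0}/(\pi\gamma(Mh)M!)$. Substitution in \eqref{half} proves \eqref{dual}.
\end{proof}

\section{The modified sinh-Gordon equation}\label{sec:pde}
\subsection{The solution and its area}
\begin{prop}\label{prop:pde}
For $\kappa\in\mc K$ and $\rho\ge0$, the problem \eqref{mshg}, \eqref{bc} has a unique solution. The function
\[
\mc A(\rho)=\frac{\rho^4}\pi\int_\C|P|^2e^{-2\eta}d^2y
\]
is real analytic in $(\kappa,\rho^4)\in\mc K\times[0,\infty)$. Moreover,
\begin{equation}\label{GB}
\frac1\pi\int_\C e^{2\eta}d^2y=\theta+\mc A(\rho),
\end{equation}
and $\mc A(\rho)\sim\rho^2\prod_i\gamma(a_i/2)$ as $\rho\to\infty$.
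\end{prop}
\begin{proof}
Give the sphere the round metric with area form $d\sigma=(1+|y|^2)^{-2}d^2y$, and put $\hat\omega_\pm=\omega_\pm(1+|y|^2)^{2\pm2\theta}$. Near the $i$-th puncture, $\hat\omega_+$ and $\hat\omega_-$ behave like the powers $2\kappa_i-2$ and $2(a_i-\kappa_i)-2$ of the distance. Hence, locally in $\kappa$, they belong to $L^p$ for some $p>1$ and depend analytically on $\kappa$ in that space. Also $\hat\omega_+$ is bounded below by a positive constant.

Write $e^{2\eta}=\omega_+(1+|y|^2)^{2\theta}e^v$. Condition \eqref{bc} says that $v$ is bounded, and \eqref{mshg} becomes
\begin{equation}\label{veq}
\tfrac18\nabla^2v=\hat\omega_+e^v-\rho^4\hat\omega_-e^{-v}-\theta .
\end{equation}
A bounded solution satisfies \eqref{veq} weakly across the punctures. Integration gives \eqref{GB}. Equation \eqref{veq} is the Euler--Lagrange equation of
\[
\int\Big(\tfrac1{16}|\nabla v|^2+\hat\omega_+e^v+\rho^4\hat\omega_-e^{-v}-\theta v\Big)d\sigma .
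\]
This functional is strictly convex and coercive on $H^1$, since $\theta>0$. By the Moser--Trudinger inequality and elliptic regularity, its minimizer lies in $W^{2,p}\subset C(S^2)$ for some $p>1$. This proves existence and uniqueness. The linearization of \eqref{veq} is the Laplacian minus a positive potential in $L^p$, so it is an isomorphism $W^{2,p}\to L^p$. Analyticity follows from the implicit function theorem.

For the asymptotics, put $\tilde v=v-2\log\rho$ and $\Phi(w)=\int(\hat\omega_+e^w+\hat\omega_-e^{-w})d\sigma$. The infimum of $\Phi$ over smooth $w$ is
\[
2\int\sqrt{\hat\omega_+\hat\omega_-}\,d\sigma=2\int|P|\,d^2y=2\pi\prod_i\gamma(a_i/2),
\]
by \eqref{beta}, and it is also a lower bound for $\Phi(\tilde v)$. We have $\int\tilde v\,d\sigma\le C\Phi(\tilde v)$. Minimality therefore gives $(\rho^2-C\theta)\Phi(\tilde v)\le\rho^2\Phi(w)+C_w$ for every smooth $w$. So $\Phi(\tilde v)$ tends to the infimum. Finally, $\rho^2\Phi(\tilde v)=\pi(\theta+2\mc A)$ by \eqref{GB}.
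\end{proof}

\subsection{The mean field form}
From now on we fix $\kappa_1,\kappa_2$ such that
\begin{equation}\label{base}
0<\kappa_1<a_1,\qquad0<\kappa_2<a_2,\qquad0<1-\kappa_1-\kappa_2<a_3 .
\end{equation}
This is a non-empty open condition, since $\kappa_i=a_i/2$ satisfies it. We use $\theta$ as the third parameter. Then $\kappa\in\mc K$ for small $\theta>0$. The weights $\omega_\pm$ are integrable and do not depend on $\theta$. Consider the equation
\begin{equation}\label{mf}
\begin{gathered}
u(y)=4\int_\C\log|y-y'|\Big((\theta+\nu)\frac{\omega_+e^u}{I_+}-\nu\,\frac{\omega_-e^{-u}}{I_-}\Big)(y')\,d^2y',\\
I_\pm=\int_\C\omega_\pm e^{\pm u}\,d^2y .
\end{gathered}
\end{equation}
It has a unique solution in formal power series in $\theta,\nu$, because the right side determines each degree from the lower ones.

\begin{lem}\label{lem:mf}
The series $I_\pm(\theta,\nu)$ converge near the origin. For small $\theta>0$ and $\nu\ge0$,
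\[
\rho^4=\frac{\pi^2\nu(\theta+\nu)}{I_+I_-}\qquad\text{implies}\qquad\mc A(\rho)=\nu .
\]
\end{lem}
\begin{proof}
In terms of $v=u-2\theta\log(1+|y|^2)$, equation \eqref{mf} is an analytic fixed point equation in $C(S^2)$. Its right side vanishes at $\theta=\nu=0$. The implicit function theorem gives an analytic solution. Put $e^{2\eta}=\pi(\theta+\nu)\omega_+e^u/I_+$. With the stated $\rho$ we have $\rho^4|P|^2e^{-2\eta}=\pi\nu\,\omega_-e^{-u}/I_-$. Applying the Laplacian to \eqref{mf} gives \eqref{mshg}, and \eqref{bc} holds because $v$ is bounded.
\end{proof}

\section{The limit \texorpdfstring{$h\to0$}{h to 0}}\label{sec:limit}
\subsection{Expansion of the dual gas}
Let $F_{N,n}(h)$ be a family of formal power series in $h$. We call it \emph{tame} if the coefficient of $h^r$ is a polynomial in $N,n$ of degree at most $r$. Equivalently, $F_{N,n}(h)=\mc F(Nh,nh,h)$ for a formal power series $\mc F$ in three variables. Its \emph{leading part} is $\mc F(\theta+\nu,\nu,0)$. Tame families are closed under products, exponentials, inversion of units, and shifts of $N$ and $n$. The leading part respects the first three operations and is unchanged by shifts.

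For fixed $N,n$, the integral $\mc T_{N,n}$ is finite and analytic near $h=0$. Indeed, by \eqref{base}, all logarithms in its integrand have exponential moments with respect to the weights $\omega_\pm$.

\begin{lem}\label{lem:tame}
The Taylor series of $\mc T_{N+1,n+1}/\mc T_{N,n}$ is tame, with leading part $I_+I_-$.
\end{lem}
\begin{proof}
Write the integrand of $\mc T_{N,n}$ as $e^{h\mc V}\prod\omega_+(s_i)\prod\omega_-(y_j)$. Then $\mc V$ is a sum of one-particle and two-particle terms. Let $\langle\cdot\rangle_{N,n}$ be the normalized expectation, and put
\[
\mc U(y)=4h\Big(\sum_i\log|y-s_i|-\sum_j\log|y-y_j|\Big).
\]
Consider a joint cumulant of $m\geq1$ values of $\mc U$. It equals $\sum_rh^r/r!$ times the joint cumulant, for independent particles, of these values and $r$ copies of $\mc V$. Expand the latter multilinearly. A term vanishes unless the particles which occur in it are connected by the two-particle factors. So it involves at most $r+1$ particles, and the sum is $h^m$ times a polynomial in $N,n$ of degree at most $r+1$. Hence the original cumulant is $h^{m-1}$ times a tame family. Its coefficients grow at most like powers of $\log|y|$, so they can be integrated against $\omega_\pm$.

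Let $u$ be the leading part of $\langle\mc U\rangle$. By the cumulant expansion, the families $\langle e^{\pm\mc U(y)}\rangle$ and $\langle e^{\mc U(s)-\mc U(y)}\rangle$ are tame. Their leading parts are $e^{\pm u(y)}$ and $e^{u(s)-u(y)}$. The probability densities of $s_1$ and $y_1$ are proportional to
\[
\omega_+(s)|s(1-s)|^{2h}\langle e^{\mc U(s)}\rangle_{N-1,n}\qquad\text{and}\qquad\omega_-(y)\langle e^{-\mc U(y)}\rangle_{N,n-1}.
\]
Their leading parts are therefore $\omega_\pm e^{\pm u}/I_\pm$. Computing $\langle\mc U\rangle$ from these densities shows that $u$ is the formal solution of \eqref{mf}. The lemma now follows from
\[
\frac{\mc T_{N+1,n+1}}{\mc T_{N,n}}=\iint\omega_+(s)\omega_-(y)\frac{|s(1-s)|^{2h}}{|s-y|^{4h}}\,\langle e^{\mc U(s)-\mc U(y)}\rangle_{N,n}\,d^2s\,d^2y .\qedhere
\]
\end{proof}

\subsection{Comparison}
\begin{thm}\label{thm:main}
Let $a_i>0$, $a_1+a_2+a_3=2$ and $\kappa\in\mc K$. Then $E(\mu)$ is the Taylor series of $-2\mc A(\pi\mu)$ at $\mu=0$. In particular it converges for small $\mu$, its sum continues analytically to all $\mu>0$, and \eqref{main} and \eqref{bulk} hold.
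\end{thm}
\begin{proof}
Fix $\kappa_1,\kappa_2$ as in \eqref{base}, and regard $Z_n$ as a function of $(\theta,h)$.

\emph{Step 1: meromorphic continuation.} Integrating over dilations and rotations, we obtain for $n\geq1$
\[
Z_n=\frac{\pi}{nh\,n!^4}\int_{x_1=1}W(x)\,|p_3(0)|^{2h}|\ell(x)|^{-2nh}\prod_{l>1}\frac{d^2x_l}{|x_l|^2}.
\]
The integrand is a product of powers of moduli of polynomials, with exponents affine in $(\theta,h)$. We use the following consequence of resolution of singularities \cite{BG69,At70}. Such an integral converges on a set defined by finitely many strict linear inequalities. If this set is not empty, the integral extends from it to a meromorphic function on $\C^2$, whose poles lie on a locally finite family of affine lines. By Proposition \ref{prop:cut} the set is not empty. Hence the germ of $Z_n$ at the origin belongs to the ring $\mc R$ obtained from $\C[[\theta,h]]$ by inverting the non-zero linear forms.

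\emph{Step 2: a recursion.} Let $\theta=Mh$ and $N=M+n$, with $h$ small. By Theorem \ref{thm:dual}, $Z_n$ and $Z_{n+1}$ are given by convergent integrals. The function $x\gamma(x)$ is analytic and equal to $1$ at $x=0$. So \eqref{dual} and Lemma \ref{lem:tame} give
\begin{equation}\label{rec}
(n+1)h\,(\theta+nh)\,Z_{n+1}=\mc B(\theta,nh,h)\,Z_n,\qquad n\geq0,
\end{equation}
as Laurent series in $h$. Here $\mc B$ is a formal power series in three variables, independent of $M$ and $n$, and
\[
\mc B(\theta,\nu,0)=\pi^2I_+(\theta,\nu)I_-(\theta,\nu).
\]
A formal power series in $\theta,h$ which vanishes on infinitely many lines through the origin is zero. Therefore \eqref{rec} holds in $\mc R$.

\emph{Step 3: the limit.} Let $\vartheta=h\mu^4\,\partial/\partial(\mu^4)$ and $\tilde\nu=\vartheta Z/Z\in\mu^4\mc R[[\mu^4]]$. By Proposition \ref{prop:cut}, for each small $\theta>0$ the coefficients of $\tilde\nu$ tend to $e_n/2$ as $h\downarrow0$. So they have no pole along $h=0$. The restriction of $\tilde\nu$ to $h=0$ is $\nu=-E(\mu)/2$, and its coefficients are convergent Laurent series in $\theta$.

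Write $\mc B(\theta,\nu,h)=\sum_r\mc B_r(\theta,h)\nu^r$. The recursion \eqref{rec} says that
\[
\vartheta(\theta+\vartheta-h)Z=\mu^4\sum_r\mc B_r(\theta,h)\,\vartheta^rZ .
\]
Divide by $Z$ and use $\vartheta^rZ/Z=(\vartheta+\tilde\nu)^r1$. In this expression, each term of order $\mu^{4n}$ contains at most $n$ coefficients of $\tilde\nu$ and at least $r-n$ factors $h$. So in each order in $\mu$ the sum over $r$ has a common denominator prime to $h$ and converges $h$-adically. We may set $h=0$, which turns $(\vartheta+\tilde\nu)^r1$ into $\nu^r$. We obtain
\begin{equation}\label{final}
\nu(\theta+\nu)=\pi^2\mu^4\,I_+(\theta,\nu)\,I_-(\theta,\nu).
\end{equation}

\emph{Step 4: conclusion.} By Lemma \ref{lem:mf}, the series $I_\pm$ converge. So \eqref{final} holds, order by order in $\mu$, at every small $\theta>0$. It determines the series $\nu$ without constant term uniquely. By the same lemma, that series is the Taylor series of $\mc A(\rho)$ with $\rho^4=\pi^4\mu^4$.

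Thus $E(\mu)=-2\mc A(\pi\mu)$ as power series, for all $\kappa_1,\kappa_2$ satisfying \eqref{base} and all sufficiently small $\theta>0$. By Propositions \ref{prop:E} and \ref{prop:pde}, the coefficients on both sides are real analytic on the convex set $\mc K$. Continuing first in $\theta$ and then in $\kappa_1,\kappa_2$, we get the identity on all of $\mc K$. The remaining assertions follow from Proposition \ref{prop:pde}.
\end{proof}

\end{document}
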